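\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Intrinsic Resonant Modes in Helically Constrained Harmonic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic chain constrained to a helix obeys the sine-plus-linear lattice equation. Its intrinsic resonant modes have been known only as approximate, short-lived excitations. We prove that this lattice has resonant modes of infinite lifetime: exact, time-periodic, exponentially localized solutions whose fundamental frequency lies inside the phonon band. They exist just below every pitch at which a new potential well appears, and at every sufficiently small pitch. Each frequency in the upper half of the band occurs. The construction extends to a large class of nonconvex Fermi--Pasta--Ulam chains. For the narrowest modes we obtain an explicit criterion for spectral stability and verify it in the helical lattice.
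\end{abstract}

\maketitle

\section{Introduction}

Intrinsic localized modes (ILMs), or discrete breathers, are time-periodic, spatially localized motions of homogeneous nonlinear lattices \cite{ST,FW}. The usual condition for their existence is that the frequency and its multiples avoid the phonon band. This condition underlies the anticontinuum construction \cite{MA}. It also underlies the variational \cite{AKK}, center manifold \cite{James} and computer-assisted \cite{AK} proofs for Fermi--Pasta--Ulam (FPU) chains. In a monatomic chain without an on-site potential the band starts at zero frequency, so the condition places an ILM above the band. Dark breathers have frequencies inside the band, but they do not decay at infinity \cite{SJCA}.

Geometry is a natural source of lattice nonlinearity \cite{rings}. Takeno, Dmitriev, Kevrekidis and Bishop \cite{TDKB} confined a harmonic chain to a helix and obtained the sine-linear lattice (SLL), an FPU chain whose bond potential can have many wells. By linearizing about a particle trapped in one of these wells they found a nonlinear resonant mode (NRM), with a complex frequency whose real part lies in the band. In their simulations it lost its energy within a few oscillations. Long-lived modes with frequency below the band appeared once an on-site potential was added.

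Localization inside a band is known in other settings. In Klein--Gordon chains a higher harmonic of an ILM may enter the band, and its tail was found numerically to vanish at special parameter values \cite{phantom}. Embedded solitons of two-component optical lattices are a related phenomenon \cite{YCM}. Embedded breathers have also been computed in lattices with a specially designed site-dependent potential \cite{PMCK}, and in disordered lattices, whose phonons are themselves localized \cite{KA}. In flat-band networks compact breathers are protected by interference \cite{DMF}. We know of no proof that a homogeneous monatomic chain with propagating phonons can hold a localized motion whose \emph{fundamental} frequency lies inside the band.

Our purpose is to construct such motions in the SLL itself, without an on-site potential, and to determine their stability. The mechanism is the following. If a bond oscillates as $a\cos\omega t$ about an inflection point of its potential, the leading variation of its force is proportional to $a^2\cos^2\omega t$, which has no component at frequency $\omega$. A group of particles between two such bonds can vibrate at $\omega$ while driving the rest of the chain only at $2\omega,3\omega,\dots$. These frequencies do not propagate if $\omega$ is in the upper half of the band. We show that the cancellation can be made exact.

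The idea of a coupling that vanishes at a special amplitude is familiar from dynamic localization \cite{DK} and discrete compactons \cite{KK}. The idea that nonlinearity can tune a bound state in the continuum appears in photonics \cite{BS}. Here there is no external drive, and the modes have nonzero tails and infinitely many harmonics.

The paper is arranged as follows. Section II presents the lattice and its steady states. Section III constructs the exact modes for a general interaction, and Section IV treats their stability. Section V applies the results to the perfect helical lattice. Section VI contains concluding remarks.

\section{The helical lattice and its steady states}

Identical particles on a helix, joined by harmonic springs, have angles $\theta_n$ that obey \cite{TDKB}
\begin{equation}
\ddot\theta_n=J\,[D(\delta_n)-D(\delta_{n-1})],\qquad \delta_n=\theta_{n+1}-\theta_n,
\label{chain}
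\end{equation}
with
\begin{equation}
D(\delta)=\sin\delta+\epsilon\delta .
\label{SLL}
\end{equation}
Here $\epsilon>0$ is the squared ratio of the rise per radian to the radius. Until Section V we also allow any other real analytic $D$.

\subsection{Steady state structures}

A steady state has $D(\delta_n)=\tau$ for all $n$, where $\tau$ is the torque applied at infinity. We consider states in which all but finitely many bonds have a common twist $\delta_h$, with $h=D'(\delta_h)>0$. These bonds form the \emph{host}. Time is measured in units of $(Jh)^{-1/2}$, so that the phonon band is $[0,2]$ and
\begin{equation}
\ddot\delta_n=h^{-1}(\Delta D(\delta))_n,\qquad (\Delta x)_n=x_{n+1}-2x_n+x_{n-1}.
\label{strain}
\end{equation}

For the SLL with $0<\epsilon<1$, the local minima of $D$ are at
\begin{equation}
\beta_l=2\pi l-\arccos(-\epsilon),\qquad D(\beta_l)=\epsilon\beta_l-\sqrt{1-\epsilon^2}.
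\label{beta}
\end{equation}
For $l\ge1$ we have $dD(\beta_l)/d\epsilon=\beta_l>0$. Hence $D(\beta_l)$ vanishes at exactly one value $\epsilon_l\in(0,1)$, below which the $l$th well of the potential exists. The first of these thresholds is $\epsilon_1\approx0.2172$ \cite{TDKB}.

\subsection{Absence of conventional localized modes}

Consider the unloaded SLL, $\tau=\delta_h=0$, for which $|D'|\le h$ everywhere. Let $\tilde\delta$ be the oscillating part of a solution of frequency $\omega$, and suppose it is square summable over sites and one period. Removing the time average from Eq.~(\ref{strain}) gives
$\omega^2\|\tilde\delta\|\le\|\ddot{\tilde\delta}\|\le4\|\tilde\delta\|$.
So there is no ILM above the band, at any amplitude.

Nor is there a square summable linear mode of positive frequency about a steady state in which all bonds have nonzero stiffness. The same estimate excludes frequencies above the band. In the band such a mode must vanish in the host, and the three-term recurrence then makes it vanish everywhere. A localized vibration of the unloaded SLL must therefore lie in the band and be sustained by nonlinearity.

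\subsection{A core between two gates}

Let $\delta_c$ satisfy $D(\delta_c)=\tau$, and let $\beta$ satisfy $D'(\beta)=0$. For an integer $M\ge1$ write
\[
\delta_n=r_n+\begin{cases}\delta_c,&|n|<M\quad\mbox{(the \emph{core}, $2M$ particles)},\\
\beta,&|n|=M\quad\mbox{(the \emph{gates})},\\
\delta_h,&|n|>M .\end{cases}
\]
Equation (\ref{strain}) becomes
\begin{equation}
\ddot r=\Delta y,\qquad
y_n=\begin{cases}f_c(r_n),&|n|<M,\\ g(r_n)-\mu,&|n|=M,\\ f(r_n),&|n|>M,\end{cases}
\label{main}
\end{equation}
where $\mu=[\tau-D(\beta)]/h$ and
\begin{align*}
f_c(r)&=[D(\delta_c+r)-\tau]/h=Kr+\tfrac12K_2r^2+\tfrac16K_3r^3+\cdots,\\
g(r)&=[D(\beta+r)-D(\beta)]/h=\tfrac12g_2r^2+\tfrac16g_3r^3+\cdots,\\
f(r)&=[D(\delta_h+r)-\tau]/h=r+O(r^2).
\end{align*}
All particles and springs are identical, and only their mean twists differ. We denote by $A_n,B_n,C_n$ the first three derivatives of $y_n$ at $r_n=0$. Thus $A_n$ is $K$ in the core, $0$ at the gates and $1$ in the host.

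Given a solution with $r_{-n}=r_n$, put $\theta_1=-\theta_0=\delta_0/2$ and $\theta_{n+1}=\theta_n+\delta_n$. Then Eq.~(\ref{chain}) holds at $n=1$, and by induction at every site. If $r$ is periodic and decays exponentially, the velocities $\dot\theta_n$ do too.

\section{Exact resonant modes}

\subsection{The existence theorem}

Fix integers $1\le j\le M$ and put
\begin{equation}
k=\frac{(2j-1)\pi}{2M},\qquad \omega_0^2=4K\sin^2\frac k2,\qquad
\psi_n=\begin{cases}-\dfrac{\omega_0^2}{K}\dfrac{\cos kn}{\cos k(M-1)},&|n|<M,\\[2mm] 1,&|n|=M,\\ 0,&|n|>M.\end{cases}
\label{psi}
\end{equation}
Since $\cos kM=0$, we have $|\cos k(M-1)|=\sin k\ne0$ and $\Delta(A\psi)=-\omega_0^2\psi$. This is a free vibration of the core. For the moment we regard $\mu$ as independent of $f_c,g,f$.

\begin{theorem}
Suppose that $g_2\neq0$ and $\max(1,K)<\omega_0^2<4$. There are $a_0,b>0$ and analytic functions of $a^2$,
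\[
\mu=\tfrac14g_2a^2+O(a^4),\qquad \omega^2=\omega_0^2+\sigma a^2+O(a^4),
\]
with the following property. For $0<a<a_0$, Eq.~(\ref{main}) has an exact solution of least period $2\pi/\omega$, even in $n$ and $t$, of the form
\begin{equation}
r_n(t)=a\psi_n\cos\omega t+O(a^2e^{-b|n|}).
\label{mode}
\end{equation}
If $f_c,g,f$ depend analytically on parameters, so do $\mu$ and $\omega$. The constants are then uniform on compact parameter sets on which the hypotheses hold.
\end{theorem}

Since $1<\omega<2$, the fundamental frequency is strictly inside the band.

\subsection{Construction}

Choose $b>0$ such that
\begin{equation}
(2+2\cosh b)\max(1,K)<4\omega_0^2 .
\label{bchoice}
\end{equation}
Put $\varphi=\omega t$. For $s=0,2$ let $X_s$ be the space of sequences $r_n=r_{-n}=\sum_{m\ge0}r_{n,m}\cos m\varphi$ with finite norm $\sum_{n,m}e^{b|n|}(1+m)^s|r_{n,m}|$. The space $X_0$ is a Banach algebra, so $r\mapsto y$ is analytic near zero.

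Let $\tilde\Delta$ act as $\Delta$ on the harmonics $m\ge1$ and as the identity on $m=0$. It suffices to solve
\begin{equation}
\omega^2\partial_\varphi^2r-\tilde\Delta y=0,\qquad r\in X_2 .
\label{fixed}
\end{equation}
Set $L=\omega_0^2\partial_\varphi^2-\tilde\Delta A$ and $U=\psi\cos\varphi$, so that $LU=0$. We substitute
\begin{equation}
r=aU+a^2E+a^3F,\qquad \omega^2=\omega_0^2+a^2\sigma,\qquad \mu=a^2\mu_2,
\label{ansatz}
\end{equation}
where $E$ has only even harmonics, $F$ has only odd harmonics, and $F_{M,1}=0$.

The shift $\varphi\to\varphi+\pi$ has the same effect on Eq.~(\ref{ansatz}) as $a\to-a$. Hence the even-harmonic part of the left side of Eq.~(\ref{fixed}) is even in $a$, and the odd-harmonic part is odd in $a$. Both are $O(a^2)$. Dividing them by $a^2$ and $a^3$, respectively, gives a system that is analytic in $(a^2,E,F,\sigma,\mu_2)$. At $a=0$ it reads
\begin{align}
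LE+\mu_2{\bf 1}_G&=\tilde\Delta(BU^2/2),\label{evenpart}\\
LF+\sigma\partial_\varphi^2U-\Delta(BUE)&=\Delta(CU^3/6),\label{oddpart}
\end{align}
where ${\bf 1}_G$ is the indicator of the gates.

The left sides define a bounded linear map of $(E,F,\sigma,\mu_2)$ into $X_0$. We show that it is bijective by solving, in order, for an arbitrary right side $\eta\in X_0$.

\begin{enumerate}
\item On a harmonic $m\ge2$, $L$ acts as $-(m^2\omega_0^2+\Delta A)$. By Eq.~(\ref{bchoice}) a Neumann series inverts it, with norm $O(m^{-2})$. This gives $E_{n,m}$ for $m\ge2$.

\item The zeroth harmonic is $-A_nE_{n,0}+\mu_2({\bf 1}_G)_n=\eta_{n,0}$. It gives $\mu_2$, and $E_{n,0}$ for $|n|\ne M$. The mean gate displacement $E_{M,0}$ remains free.

\item For $n\ge M+2$ the first harmonic is $(\Delta+\omega_0^2)F_{n,1}=-\eta_{n,1}$. Write $\omega_0=2\sin(k_0/2)$ with $0<k_0<\pi$. No nonzero homogeneous solution decays, so the unique decaying solution is
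\[
F_{n,1}=-\sum_{n'>n}\frac{\sin[(n'-n)k_0]}{\sin k_0}\,\eta_{n',1},\qquad n\ge M+1 .
\]
This map is bounded in the weighted norm.

\item In the first harmonic at $n=M+1$, the unknown $F_{M,1}$ would be multiplied by $A_M=0$. The only quantity not yet determined is $E_{M,0}$, which enters through
$(BUE)_{M,1}=g_2(E_{M,0}+E_{M,2}/2)$.
Since $g_2\ne0$, this equation fixes $E_{M,0}$. This is the step that removes the radiation.

\item For $|n|<M$ the first harmonic has the form
$(\omega_0^2+K\Delta_D)F_{\cdot,1}+\sigma\psi=\mbox{known terms}$,
where $\Delta_D$ is the Dirichlet Laplacian on the core. The matrix $\omega_0^2+K\Delta_D$ is symmetric, and its kernel is spanned by the restriction of $\psi$. This fixes $\sigma$, and fixes $F_{\cdot,1}$ on the core up to a multiple of $\psi$.

\item The first harmonic at $n=M$ determines $KF_{M-1,1}$. It fixes the remaining multiple, because $\psi_{M-1}\ne0$.

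\item Now $E$ is known, and the inverse in step 1 gives the odd harmonics $m\ge3$ of $F$.
\end{enumerate}

Thus Eqs.~(\ref{evenpart}) and (\ref{oddpart}) have a unique solution, and the derivative of the system there is an isomorphism. The analytic implicit function theorem continues the solution in $a^2$ and in any parameters. Local uniqueness gives uniformity on compact sets. Step 2 gives $\mu_2=g_2/4$ at $a=0$. The period is least because $r_{M,1}=a\neq0$. This proves Theorem 1.

\subsection{Leading coefficients}

From now on $E$ and $\sigma$ denote the values at $a=0$. Step 2 gives $E_{n,0}=-K_2\psi_n^2/4K$ in the core, and step 1 gives
\begin{equation}
(4\omega_0^2+\Delta A)E_{\cdot,2}=-\Delta(B\psi^2/4).
\label{second}
\end{equation}
The first harmonic of $BUE+CU^3/6$ is
\[
N_n=B_n\psi_n(E_{n,0}+E_{n,2}/2)+C_n\psi_n^3/8 .
\]
It vanishes in the host. Steps 3 and 4 therefore give $N_M=0$, that is,
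\begin{equation}
g_2E_{M,0}=-g_2E_{M,2}/2-g_3/8 .
\label{shift}
\end{equation}
Projecting step 5 on $\psi$ gives $\sigma\sum\psi_n^2=(\omega_0^2/K)\sum\psi_nN_n$, with sums over the core. Hence
\begin{equation}
\sigma=\frac{\omega_0^2}{K\sum\psi_n^2}\sum_{|n|<M}\psi_n^2\left[\frac{KK_3-2K_2^2}{8K}\,\psi_n^2+\frac{K_2}{2}E_{n,2}\right].
\label{sigma}
\end{equation}

\subsection{Nonconvex chains under load}

In a given chain the value of $\mu$ is set by the load, and Theorem 1 then selects the amplitude. Suppose that
\begin{equation}
D'(\beta)=0,\quad D''(\beta)\ne0,\qquad D(\delta_*)=D(\beta),\quad D'(\delta_*)>0 .
\label{nonconvex}
\end{equation}
For $\tau$ near $D(\beta)$ take $\delta_c=\delta_h$ to be the root of $D=\tau$ near $\delta_*$. Then $K=1$, and Theorem 1 applies whenever $k>\pi/3$.

The implicit function theorem solves $\mu(a^2,\tau)=[\tau-D(\beta)]/h$ in the form
$\tau=D(\beta)+D''(\beta)a^2/4+O(a^4)$.
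Thus \emph{every analytic FPU chain satisfying Eq.~(\ref{nonconvex}) has exact resonant modes for all loads in an interval adjoining $D(\beta)$}. The quartic double well, $D(\delta)=\delta^3-\delta$, is one example.

\section{Stability of the two-particle mode}

\subsection{The stability criterion}

We now take $M=1$, so that $\omega_0^2=2K$, $\psi_0=-2$ and $\psi_{\pm1}=1$. Perturbations $\rho_n$ of the twists and $v_n$ of the velocities satisfy
\begin{equation}
\dot\rho_n=v_{n+1}-v_n,\qquad
\dot v_n=(A_n+\kappa_n)\rho_n-(A_{n-1}+\kappa_{n-1})\rho_{n-1}.
\label{lin}
\end{equation}
Here $A_n+\kappa_n(t)$ is the derivative of $y_n$ along the mode, so $\kappa_n=aB_n\psi_n\cos\varphi+O(a^2e^{-b|n|})$.

Let ${\cal M}$ be the period map of Eq.~(\ref{lin}) on $\ell^2\times\ell^2$. The mode is \emph{spectrally stable} if the spectrum of ${\cal M}$ lies on the unit circle. No symmetry is imposed on the perturbations. Define
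\begin{align}
Q_1&=\frac{g_3}{8}+\frac{g_2K_2}{6\omega_0^2}+g_2^2\left[\frac3{16}-\frac1{6\omega_0^2}+\frac{\sqrt{\omega_0^2-1}}{16\omega_0}\right],\label{Q1}\\
Q_2&=Q_1+\frac{g_2^2}{\omega_0^2}\left[\frac58-\frac1{\sqrt{4-\omega_0^2}}\right].\label{Q2}
\end{align}

\begin{theorem}
For sufficiently small $a$, the mode of Theorem 1 with $M=1$ is spectrally stable if $\min(Q_1,Q_2)>0$. If $\min(Q_1,Q_2)<0$, then ${\cal M}$ has an eigenvalue outside the unit circle. The required smallness of $a$ is uniform on compact parameter sets on which either inequality holds.
\end{theorem}

The proof occupies the rest of this section. Because $A_n+\kappa_n\to1$ uniformly in $t$, ${\cal M}$ is a compact perturbation of the unitary period map of the harmonic chain. Its spectrum outside the unit circle therefore consists of eigenvalues. Time reversal conjugates ${\cal M}$ to ${\cal M}^{-1}$, so it suffices to find these eigenvalues.

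Write such an eigenvalue as $e^{-2\pi i\nu/\omega}$, with ${\rm Im}\,\nu>0$ and $|{\rm Re}\,\nu|\le\omega/2$. The corresponding solution is $\rho_n=\sum_{m\in\mathbb Z}\rho_{n,m}e^{-i\Omega_mt}$, where $\Omega_m=\nu+m\omega$. With $\gamma=\kappa\rho$,
\begin{equation}
(\Omega_m^2+\Delta A)\rho_{\cdot,m}=-\Delta\gamma_{\cdot,m}.
\label{floquet}
\end{equation}
Conversely, a nonzero square summable solution of Eq.~(\ref{floquet}) gives an eigenvector, with $v$ recovered from Eq.~(\ref{lin}). Perturbations that are even and odd in $n$ decouple, so we work on $n\ge0$.

\subsection{Lattice Green's function}

For ${\rm Im}\,\Omega>0$ let $z$ be the root of $z+z^{-1}=2-\Omega^2$ with $|z|<1$, and put $\chi=z/(1-z)$. These functions continue analytically across the real axis, except at $\pm2$ and at the pole of $\chi$ at $0$. On the real axis
\begin{equation}
\chi(\Omega)=\begin{cases}-\frac12+\frac{i}{2\Omega}\sqrt{4-\Omega^2},&|\Omega|<2,\\[1mm]
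-\frac12+\frac12\sqrt{1-4/\Omega^2},&|\Omega|>2.\end{cases}
\label{chi}
\end{equation}
Also $z(-\Omega)=1/z(\Omega)$ in the first range and $z(-\Omega)=z(\Omega)$ in the second.

We solve $(\Omega^2+\Delta A)\rho=-\Delta\gamma$. The total force $Y=A\rho+\gamma$ satisfies $(\Delta+\Omega^2)Y_n=\Omega^2\gamma_n$ for $n\ge2$, with $Y_1=\gamma_1$. This is a Dirichlet problem on a half line. The equation at the gate then gives $\rho_1$. In the odd case $Y_0=0$, and in the even case the equation at $n=0$ is
\begin{equation}
(\omega_0^2-\Omega^2)\rho_0=2(\gamma_1-\gamma_0).
\label{core}
\end{equation}

The result is $\rho=R(\Omega)\gamma$ with $R=R^h+R^c$. The host part $R^h$ acts on the sites $n\ge1$. For $n,n'\ge2$ its entries are
\begin{equation}
R^h_{11}=-\chi,\qquad R^h_{1n}=R^h_{n1}=z^{n-1},\qquad
R^h_{nn'}=\frac{1-z}{1+z}\left(z^{|n-n'|}-z^{n+n'-2}\right)-\delta_{nn'},
\label{Rh}
\end{equation}
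where $\delta_{nn'}$ is the Kronecker symbol. Introduce the bilinear pairing $(x,x')=\frac12x_0x_0'+\sum_{n\ge1}x_nx_n'$, and let $e$ be the unit vector at $n=1$. The core part is
\begin{equation}
R^c\gamma=\frac{(e,\gamma)}{\Omega^2}\,e\quad\mbox{(odd case)},\qquad
R^c\gamma=\frac{(\psi,\gamma)}{\Omega^2-\omega_0^2}\,\psi\quad\mbox{(even case)}.
\label{Rc}
\end{equation}
Both parts are symmetric for this pairing.

We shall use three consequences. First, the last entry in Eq.~(\ref{Rh}) is a polynomial in $z$. For $|z|\le e^{b/8}$, which includes the band edges, all entries of $R^h$ other than $R^h_{11}$ are $O(e^{b(n+n')/4})$. Moreover $|\chi|^2=|z|/|\Omega|^2$.

Second, replacing $z$ by $1/z$ in Eq.~(\ref{Rh}) shows that near the interval $(0,2)$
\begin{equation}
[R^h(\Omega)-R^h(-\Omega)]\gamma=-\frac{1+z}{1-z}\,(\zeta_\Omega,\gamma)\,\zeta_\Omega ,
\label{jump}
\end{equation}
where $\zeta_{\Omega,0}=0$, $\zeta_{\Omega,1}=1$, and $\zeta_{\Omega,n}=\frac{1-z}{1+z}(z^{1-n}-z^{n-1})$ for $n\ge2$.

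Third, Eq.~(\ref{second}) says that $E_{\cdot,2}=R(2\omega_0)(B\psi^2/4)$ in the even case. Hence
\begin{equation}
E_{0,2}=\frac{4K_2-g_2}{6\omega_0^2},\qquad E_{1,2}=-\frac{E_{0,2}}2-\frac{g_2}{4}\chi(2\omega_0).
\label{E2}
\end{equation}
The time average of $\kappa_1$ is $a^2\bar\kappa+O(a^3)$, with $\bar\kappa=g_2E_{1,0}+g_3/4$. By Eqs.~(\ref{shift}), (\ref{chi}) and (\ref{E2}),
\begin{equation}
\bar\kappa=\frac{g_3}8-\frac{g_2E_{1,2}}2=Q_1-g_2^2\left(\frac14-\frac1{8\omega_0^2}\right).
\label{kbar}
\end{equation}

\subsection{Reduction to a finite matrix}

Let ${\cal Y}_\pm$ be the spaces of sequences of $2\pi$-periodic functions with norms $\sum_ne^{\pm bn/2}\|x_n\|_{L^2}$. Extend the pairing by $(x,x')=\sum_m(x_{\cdot,m},x'_{\cdot,m})$. Multiplication by $\kappa$ maps ${\cal Y}_-$ to ${\cal Y}_+$ with norm $O(a)$. It is symmetric for the pairing because $\kappa$ is even in time.

Let ${\bf R}(\nu)$ act as $R(\Omega_m)$ on harmonic $m$. For ${\rm Im}\,\nu>0$, Eq.~(\ref{floquet}) is equivalent to
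\begin{equation}
\gamma=\kappa{\bf R}(\nu)\gamma,\qquad\gamma\in{\cal Y}_+ .
\label{BS}
\end{equation}
Indeed, at such $\nu$ the operators $R(\Omega_m)$ are bounded on $\ell^2$ uniformly in $m$, so a solution $\gamma$ gives a square summable $\rho$.

Fix a small $\nu_0>0$, independent of $a$. In the half strip with $|\nu|\ge\nu_0$, the numbers $\Omega_m$ stay away from $0$ and $\pm\omega_0$. There ${\bf R}:{\cal Y}_+\to{\cal Y}_-$ is uniformly bounded, and Eq.~(\ref{BS}) has only the zero solution when $a$ is small.

In the disc $|\nu|\le\nu_0$ the $\Omega_m$ stay away from $\pm2$, because $1<\omega_0<2$. We choose $\nu_0$ so small that $|z|\le e^{b/8}$ there, and separate the poles:
\[
{\bf R}(\nu)={\bf R}^0(\nu)+\sum_i\frac{w_i\,(w_i,\cdot)}{d_i(\nu)} .
\]
\begin{itemize}
\item In the odd case there is one term. The vector $w_0$ is $e$ placed in harmonic $0$, and $d_0=\nu^2/(1-i\nu)$.
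\item In the even case there are three. The vector $w_0$ is the same, with $d_0=i\nu$. The vectors $w_\pm$ are $\psi$ placed in the harmonics $\pm1$, with $d_\pm=(\nu\pm\omega)^2-\omega_0^2$.
\end{itemize}
By Eqs.~(\ref{chi})--(\ref{Rc}), ${\bf R}^0$ is analytic and uniformly bounded in the disc. So is the symmetric operator
\begin{equation}
T=(1-\kappa{\bf R}^0)^{-1}\kappa=\kappa+\kappa{\bf R}^0\kappa+O(a^3).
\label{T}
\end{equation}
Put $c_i=(w_i,\gamma)/d_i$. Then Eq.~(\ref{BS}) is equivalent to $\gamma=T\sum_ic_iw_i$ together with
\begin{equation}
W(\nu)c=0,\qquad W_{ii'}=d_i\delta_{ii'}-(w_i,Tw_{i'}).
\label{W}
\end{equation}
The unstable eigenvalues thus correspond exactly to the zeros of $\det W$ in the upper half of the disc. All error terms below are analytic in $\nu$, so Cauchy's estimates apply to them.

\subsection{Odd perturbations}

Put $\Sigma(\nu)=(w_0,Tw_0)$. At first order, $\kappa w_0$ consists of $ag_2e/2$ in each of the harmonics $\pm1$. Hence
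\[
\Sigma=a^2\left\{\bar\kappa+\frac{g_2^2}4\sum_\pm\left[\frac1{(\nu\pm\omega_0)^2}-\chi(\nu\pm\omega_0)\right]\right\}+O(a^3).
\]
The identity $R(-\bar\Omega)=\overline{R(\Omega)}$ gives $\Sigma(-\bar\nu)=\overline{\Sigma(\nu)}$. Therefore $\Sigma=a^2[P_a+i\Gamma_a\nu+O(\nu^2)]$ with $P_a$ and $\Gamma_a$ real. By Eqs.~(\ref{chi}) and (\ref{kbar}),
\[
P_a=Q_1+\frac{5g_2^2}{8\omega_0^2}+O(a),\qquad
\Gamma_a=\frac{g_2^2}{\omega_0^2\sqrt{4-\omega_0^2}}+O(a),
\]
so that $P_a-\Gamma_a=Q_2+O(a)$.

Equation (\ref{W}) reads $\nu^2=(1-i\nu)\Sigma(\nu)$. By Rouch\'e's theorem it has exactly two roots in the disc, both $O(a)$. If $Q_1\ge0$, then $P_a$ is bounded below by a positive constant, and the roots are
\begin{equation}
\nu=\pm a\sqrt{P_a}-\tfrac i2a^2Q_2+O(a^3).
\label{oddroots}
\end{equation}

\subsection{Even perturbations}

We first show that $\det W$ vanishes to second order at $\nu=0$, exactly and for every small $a$.

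The phase mode $\rho^*=i\partial_\varphi r$ solves Eq.~(\ref{floquet}) with $\nu=0$ and decays exponentially. Both $\rho^*$ and $\gamma^*=\kappa\rho^*$ are odd in $m$, so their zeroth harmonics vanish. For $|m|\ge2$, uniqueness of decaying solutions gives $\rho^*_{\cdot,m}=R(m\omega)\gamma^*_{\cdot,m}$. For $m=\pm1$ we claim that
\begin{equation}
\rho^*_{\cdot,\pm1}=R^h(\pm\omega)\gamma^*_{\cdot,\pm1}+c_\pm\psi,\qquad c_\pm=-\tfrac12\rho^*_{0,\pm1}.
\label{phase}
\end{equation}
In the host the two sides can differ only by a multiple of the homogeneous Dirichlet solution $z^{n-1}-z^{1-n}$. The left side decays, while the right side is asymptotic to a multiple of $z^n$ alone. Since $z^2\ne1$, the multiple is zero. The equations at $n=0,1$ then give Eq.~(\ref{phase}) at those sites.

Equation (\ref{core}) gives $d_\pm(0)c_\pm=(w_\pm,\gamma^*)$. Put $c_0=0$, and note that $c_+=-c_-=a/2+O(a^3)\neq0$. Then $\gamma^*=T\sum_ic_iw_i$ and $W(0)c=0$. Since $dT/d\nu=T(d{\bf R}^0/d\nu)T$,
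\begin{equation}
c^{\rm T}W'(0)c=2\omega(c_+^2-c_-^2)-\Big(\gamma^*,\frac{d{\bf R}^0}{d\nu}(0)\gamma^*\Big).
\label{derivative}
\end{equation}
The first term is zero. In the second, the harmonics $m$ and $-m$ cancel for $|m|\ge2$, because $R$ is even in $\Omega$ outside the band. The harmonics $\pm1$ contribute
\[
\frac{d}{d\Omega}\big(\gamma^*_{\cdot,1},[R^h(\Omega)-R^h(-\Omega)]\gamma^*_{\cdot,1}\big)\Big|_{\Omega=\omega}.
\]
Adding the two equations (\ref{phase}) gives $[R^h(\omega)-R^h(-\omega)]\gamma^*_{\cdot,1}=0$. By Eq.~(\ref{jump}) this means $(\zeta_\omega,\gamma^*_{\cdot,1})=0$. The function being differentiated is proportional to $(\zeta_\Omega,\gamma^*_{\cdot,1})^2$, so its derivative at $\omega$ vanishes.

Thus Eq.~(\ref{derivative}) is zero. In a basis starting with $c$, the symmetric matrix $W$ has first row and column $O(\nu)$ and first diagonal entry $O(\nu^2)$. Hence $\det W=O(\nu^2)$.

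We now locate the remaining zero. Equation (\ref{T}) gives
\[
(w_0,Tw_\pm)=\tfrac12ag_2+O(a^2),\qquad (w_+,Tw_-)=O(a^2),\qquad (w_i,Tw_i)=a^2S_i(\nu)+O(a^3),
\]
where
\[
S_0(0)=\bar\kappa-\tfrac14g_2^2\,[\chi(\omega_0)+\chi(-\omega_0)]=\bar\kappa+\tfrac14g_2^2 .
\]
Also $S_+(0)=S_-(0)$. Indeed, at first order $\kappa w_\pm$ consists of the same spatial vector in the harmonics $0$ and $\pm2$, and $R(2\omega_0)=R(-2\omega_0)$.

With $d_\pm=\nu^2\pm2\omega\nu+\sigma a^2+O(a^4)$ we obtain
\[
\det W=(i\nu-a^2S_0)(d_+-a^2S_+)(d_--a^2S_-)-\tfrac14a^2g_2^2(d_++d_-)+O(a^3).
\]
The coefficient of $\nu^2$ is
\[
a^2\left[4\omega_0^2S_0(0)+2i\omega_0\big(S_+(0)-S_-(0)\big)-\tfrac12g_2^2\right]+O(a^3)=4\omega_0^2a^2Q_1+O(a^3),
\]
by Eq.~(\ref{kbar}). The analytic function $\nu^{-2}\det W$ therefore equals $-i\nu(4\omega_0^2-\nu^2)+O(a^2)$ in the disc, and its value at $\nu=0$ is $4\omega_0^2a^2Q_1+O(a^3)$. By Rouch\'e's theorem it has exactly one zero there, namely
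\begin{equation}
\nu=-ia^2Q_1+O(a^3).
\label{evenroot}
\end{equation}

If $Q_1<0$, this zero gives an unstable eigenvalue. If $Q_1\ge0$ and $Q_2<0$, Eq.~(\ref{oddroots}) gives two. If $Q_1$ and $Q_2$ are both positive, no zero lies in the open upper half plane. This proves Theorem 2.

\section{A perfect helical lattice}

We return to the force (\ref{SLL}). Below, ``mode'' means an exact solution of the form (\ref{mode}), and ``stable'' means spectrally stable.

\begin{theorem}
The unloaded SLL, $\tau=\delta_h=0$, has the following modes.
\begin{enumerate}
\item[(a)] Fix $l\ge1$ and integers $1\le j\le M$ with $k>\pi/3$. For every $\epsilon<\epsilon_l$ sufficiently close to $\epsilon_l$ there is a mode with $\delta_c=0$, $\beta=\beta_l$ and
\[
a^2=\frac{4\beta_l(\epsilon_l-\epsilon)}{\sqrt{1-\epsilon_l^2}}+O\big((\epsilon_l-\epsilon)^2\big),\qquad
\omega=2\sin\frac k2+O(\epsilon_l-\epsilon).
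\]
It is stable if $M=1$.
\item[(b)] For every sufficiently small $\epsilon>0$ there are at least $1/(8\epsilon)$ stable modes, with distinct values of $\delta_c$.
\item[(c)] Every $\omega\in(1,2)$ is exactly the frequency of a mode, for a sequence of values $\epsilon\to0$. For $\omega<\sqrt2$ these modes can be chosen stable.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(d)] For every $0<\epsilon<1$, that is, whenever the potential is nonconvex, there is an open interval of torques for which the SLL has a stable mode.
\end{enumerate}
\end{theorem}

\subsection{Modes near the appearance of a well}

For $\tau=0$ we have $h=1+\epsilon$. Write $\delta_c=p/\epsilon$ with $0\le p<1$. This is a well of the potential provided that
\begin{equation}
p/\epsilon+\arcsin p\in2\pi\mathbb Z ,
\label{well}
\end{equation}
for then $\sin\delta_c=-p$ and $\cos\delta_c=\sqrt{1-p^2}$. With $\beta=\beta_l$ the three forces are
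\begin{align}
hf(r)&=\sin r+\epsilon r,\nonumber\\
hf_c(r)&=\sqrt{1-p^2}\,\sin r+p(1-\cos r)+\epsilon r,\label{data}\\
hg(r)&=\sqrt{1-\epsilon^2}\,(1-\cos r)+\epsilon(r-\sin r).\nonumber
\end{align}
They do not depend on $l$, and they are analytic in $(\epsilon,p)$, including at $\epsilon=0$. We apply Theorem 1 to this two-parameter family. The result solves the SLL when Eq.~(\ref{well}) holds and
\begin{equation}
(1+\epsilon)\,\mu(a^2,\epsilon,p)=\sqrt{1-\epsilon^2}-\epsilon\beta_l .
\label{gate}
\end{equation}

For $M=1$ and $\frac12<K\le1$, the stability criterion holds throughout this family. Indeed $g_2>0$, $g_3\ge0$, $K_2\ge0$ and $1<\omega_0^2\le2$, so
\[
Q_1\ge g_2^2\left(\frac3{16}-\frac16\right)>0,\qquad
\frac{\omega_0^2Q_2}{g_2^2}\ge\frac{3\omega_0^2}{16}+\frac{11}{24}-\frac1{\sqrt{4-\omega_0^2}} .
\]
The last expression is concave in $\omega_0^2$. Its values at $\omega_0^2=1$ and $2$ are $\frac{31}{48}-\frac1{\sqrt3}$ and $\frac56-\frac1{\sqrt2}$, and both are positive. Hence $Q_2>0$.

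To prove (a), take $p=0$, so that $K=1$. The right side of Eq.~(\ref{gate}) vanishes at $\epsilon_l$ with derivative $-\beta_l$. The left side is $\frac14\sqrt{1-\epsilon^2}\,a^2+O(a^4)$. The implicit function theorem gives $a^2$ as stated.

\subsection{Small pitch}

To prove (b), take $M=1$ and the compact parameter set $0\le\epsilon\le\frac12$, $0\le p\le\frac45$. On it $\frac35\le K\le1$, so Theorems 1 and 2 hold with a common bound on $a$.

Let $l$ be the largest index with $D(\beta_l)<0$. Since $D(\beta_{l+1})=D(\beta_l)+2\pi\epsilon$, the right side of Eq.~(\ref{gate}) lies in $(0,2\pi\epsilon]$. For small $\epsilon$, Eq.~(\ref{gate}) therefore has a solution $0<a=O(\sqrt\epsilon)$, uniformly in $p$.

As $p$ runs over $[0,\frac45]$, the left side of Eq.~(\ref{well}) runs from $0$ to more than $4/(5\epsilon)$. That equation thus has more than $2/(5\pi\epsilon)>1/(8\epsilon)$ solutions, each of which gives a stable mode.

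\subsection{Prescribed frequency}

To prove (c), fix $\omega\in(1,2)$. Take $M=1$ if $\omega<\sqrt2$. Otherwise take $j=M$ with $M$ large. In both cases $2\sin(k/2)>\omega$. At $\epsilon=0$ we have
\[
K=\sqrt{1-p^2},\qquad K_2=p,\qquad K_3=-K,\qquad g_2=1,
\]
so there is a $p_0\in(0,1)$ at which $\omega_0=\omega$.

Put $x=a^2$. Since $\partial\omega_0/\partial p\ne0$ at $p_0$, the mode has frequency exactly $\omega$ on an analytic surface $p=P(x,\epsilon)$ with $P(0,0)=p_0$. On this surface Eq.~(\ref{gate}) reads
\[
2\pi l\epsilon=H(x,\epsilon)\equiv\sqrt{1-\epsilon^2}+\epsilon\arccos(-\epsilon)-(1+\epsilon)\mu,
\qquad H(x,0)=1-\frac x4+O(x^2).
\]
Fix a small $x_0>0$. For large $l$, the contraction principle gives a positive solution $\epsilon=O(1/l)$ that is continuous in $x\in[0,x_0]$. Along it,
\[
P/\epsilon+\arcsin P=2\pi l\,\Phi(x)+O(1),\qquad \Phi(x)=P(x,0)/H(x,0).
\]
Suppose that $\Phi'(0)\ne0$, so that $\Phi(x_0/2)\ne\Phi(x_0)$ for small $x_0$. By the intermediate value theorem, Eq.~(\ref{well}) then holds at some $x\in[x_0/2,x_0]$ for every large $l$. This gives the required sequence. For $M=1$ the modes are stable by Section V\,A.

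It remains to check that $\Phi'(0)\neq0$. Differentiating the frequency condition at $x=\epsilon=0$ gives $\partial_xP=\sigma K^2/(\omega^2p_0)$, and hence
\begin{equation}
\frac{\Phi'(0)}{\Phi(0)}=\frac{\sigma K^2}{\omega^2p_0^2}+\frac14 .
\label{Phi}
\end{equation}

For $M=1$, Eqs.~(\ref{sigma}) and (\ref{E2}) give $\sigma K=-K^2-\frac53p_0^2-\frac1{12}p_0$. Since $\omega^2=2K$, the right side of Eq.~(\ref{Phi}) is less than $-\frac56+\frac14<0$.

For $j=M\to\infty$ we have $K\to\omega^2/4$. In the core $\psi_n^2=\psi_0^2\cos^2(\pi n/2M)$, with $|\psi_0|\sim8M/\pi$. This profile vanishes quadratically at $n=\pm M$, so $\Delta(B\psi^2)$ is bounded uniformly in $n$ and $M$. By Eq.~(\ref{second}) and a Neumann series in the supremum norm, so is $E_{n,2}$. On the other hand, $KK_3-2K_2^2\le-1$, and
\[
\frac{\sum\psi_n^4}{\sum\psi_n^2}\ge\frac{\sum\psi_n^2}{2M-1}\ge\frac{\psi_0^2}2\to\infty .
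\]
Equation (\ref{sigma}) shows that $\sigma\to-\infty$. Hence the right side of Eq.~(\ref{Phi}) is negative for large $M$, which completes the proof of (c).

\subsection{Modes under a torque}

To prove (d), fix $0<\epsilon<1$ and put $\beta=\beta_1$. The force $D$ increases on $(\beta_0,-\beta_0)$ and decreases on $(-\beta_0,\beta_1)$, and $D(\beta_1)=D(\beta_0)+2\pi\epsilon$. So there is a $\delta_*\in(\beta_0,-\beta_0)$ with $D(\delta_*)=D(\beta_1)$ and $h=\cos\delta_*+\epsilon>0$. Section III\,D gives a mode with $M=1$ for all $\tau$ slightly above $D(\beta_1)$.

At $\tau=D(\beta_1)$ we have $\omega_0^2=2$, $hg_2=\sqrt{1-\epsilon^2}$, $hg_3=\epsilon$ and $hK_2=-\sin\delta_*$. Then $Q_1>Q_2$, and
\[
h^2Q_2=\frac{\epsilon h}8-\frac{\sqrt{1-\epsilon^2}\,\sin\delta_*}{12}+\left(\frac5{12}-\frac7{16\sqrt2}\right)(1-\epsilon^2).
\]
Now $\sin^2\delta_*=1-(h-\epsilon)^2\le1-\epsilon^2+2\epsilon h$, which implies
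$\sqrt{1-\epsilon^2}\,|\sin\delta_*|\le1-\epsilon^2+\epsilon h$.
Therefore
\[
h^2Q_2\ge\frac{\epsilon h}{24}+\left(\frac13-\frac7{16\sqrt2}\right)(1-\epsilon^2)>0 .
\]
The criterion of Theorem 2 holds for all nearby torques. This completes the proof of Theorem 3.

\section{Concluding remarks}

We have shown that the helical constraint alone is enough to trap vibrational energy permanently at a frequency that the lattice transmits. We close with four comments.

\begin{enumerate}
\item The exact modes differ from the NRM of Ref.~\cite{TDKB} in two ways. The core has at least two particles, which puts its frequency in the upper half of the band. The adjoining bonds oscillate about an inflection point of the potential, whereas in the NRM they oscillate about a minimum.

\item The amplitude is selected by the lattice, through $a^2\approx4\mu/g_2$. In Theorem 3(a) the mode appears together with a new well, and its amplitude grows as $(\epsilon_l-\epsilon)^{1/2}$.

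\item The stability conditions have a simple interpretation. The coefficient $Q_1$ governs the relaxation of the mean twist of the gates. The coefficient $Q_2$ governs the slow rattling of the core between the gates. This motion loses energy to long waves and gains it through emission at the side frequencies $\omega\pm\nu$. For the two-particle modes of Theorem 3 the loss prevails.

\item Several questions remain open. We have not estimated the parameter ranges, so we make no claim about particular values such as $\epsilon=0.2$. Our stability result is spectral and is restricted to $M=1$. It does not assert nonlinear stability. Finally, in the lower half of the band at least two harmonics propagate, and each would require its own cancellation.
\end{enumerate}

\end{document}
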